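\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{notn}{Notation}
\numberwithin{equation}{section}

\newcommand{\F}{\mathsf{F}}
\newcommand{\WAP}{\operatorname{WAP}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ptp}{\mathbin{\widehat\otimes}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\fA}{\mathfrak A}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\sc WAP-virtual diagonals, and non-amenable Banach algebras with Connes-amenable biduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
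\maketitle

\begin{abstract}
Choi, Samei and Stokke proved that the enveloping dual Banach algebra $\F(A)$ is Connes-amenable precisely when $A$ has a $\WAP$-virtual diagonal, and that for $A=L^1(G)$ this forces amenability. We show that the last implication fails for Arens regular algebras, which answers a question of Runde. In fact we construct a separable, commutative, semisimple, Arens regular Banach algebra whose bidual is Connes-amenable but has no weak$^*$-dense amenable subalgebra at all.

A second Arens regular example has a $\WAP$-virtual diagonal of norm one and is not even weakly amenable. The implication also fails for an inverse semigroup algebra which embeds isometrically in its enveloping dual Banach algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

A $\mathrm C^*$-algebra is amenable if and only if its bidual is Connes-amenable. This consequence of the work of Connes~\cite{Connes}, Haagerup~\cite{Haa} and others ties together the norm and weak$^*$ versions of amenability for operator algebras. Both versions make sense much more widely. Runde~\cite{Run1,Run2} developed Connes-amenability for dual Banach algebras, and attached to each Banach algebra $A$ an enveloping dual Banach algebra $\F(A)=\WAP(A^*)^*$, with a canonical homomorphism $\eta_A:A\to\F(A)$. When $A$ is Arens regular, $\F(A)$ is just $A^{**}$.

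Amenability of $A$ always passes to Connes-amenability of $\F(A)$. Our starting point is the following result about the converse, which combines Theorems~6.12 and~7.13 of~\cite{CSS}.

\begin{thm}[Choi, Samei, Stokke]\label{t:CSS}
Let $A$ be a Banach algebra.
\begin{enumerate}
\item[\rm(i)] $\F(A)$ is Connes-amenable if and only if $A$ has a $\WAP$-virtual diagonal.
\item[\rm(ii)] If $A=L^1(G)$ for a locally compact group $G$, these conditions hold if and only if $A$ has a virtual diagonal, that is, if and only if $A$ is amenable.
\end{enumerate}
\end{thm}

One would like to remove the special hypothesis from (ii), assuming only that $\F(A)$ retains a faithful copy of $A$. The Arens regular case goes back to \cite[\S4]{Run1} and is known as Runde's problem: \emph{if $A$ is Arens regular and $A^{**}$ is Connes-amenable, must $A$ be amenable?} Apart from $\mathrm C^*$-algebras, the answer is yes when $A$ is an ideal in $A^{**}$ \cite[Theorem~4.4]{Run1}, and for weighted algebras of weakly cancellative semigroups~\cite{Daws1}. It is also yes if every operator $A\to A^*$ is weakly compact and $A^{**}$ is strongly Connes-amenable \cite[Theorem~4.8]{Run1}. The analogue for character amenability holds in general~\cite{Ram}.

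A weaker hope is that a Connes-amenable algebra has \emph{some} weak$^*$-dense amenable subalgebra, as happens for injective von Neumann algebras with separable predual. Choi \cite[\S6]{Choi} remarked that this was so in every example known to him. Our main theorem disposes of both possibilities, even for algebras of functions.

\begin{thm}\label{t:main}
For every $C>1$ there is a separable, unital, commutative, semisimple, Arens regular Banach algebra $A$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $A$ has a $\WAP$-virtual diagonal of norm at most $C$. Thus $A^{**}$ is Connes-amenable.
\item[\rm(ii)] No bounded homomorphism from an amenable Banach algebra into $A^{**}$ has weak$^*$-dense range. In particular, $A$ is not amenable.
\end{enumerate}
\end{thm}

Without commutativity we can reach the smallest possible norm, and make amenability fail already for the module $A^*$.

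\begin{thm}\label{t:normone}
There is a separable, unital, Arens regular Banach algebra which has a $\WAP$-virtual diagonal of norm $1$ and is not weakly amenable.
\end{thm}

Another possible setting for Theorem~\ref{t:CSS}(ii), raised in \cite[\S10]{CSS}, is that of preduals of commutative Hopf--von Neumann algebras. These include all semigroup algebras $\ell^1(S)$, and here too the implication fails.

\begin{thm}\label{t:semigroup}
Let $S$ be the inverse semigroup of all bijections between finite subsets of $\N$, and let $A=\ell^1(S)$. Then $A$ has a contractive approximate identity, $\eta_A$ is isometric, and $A$ has a $\WAP$-virtual diagonal. However, $A$ is not amenable.
\end{thm}

The first two theorems share a strategy. The bilinear forms on which a $\WAP$-virtual diagonal is defined do not detect errors supported on a $c_0$-sequence of idempotents. We use this freedom to build approximate diagonals of the form ``average of $u_g\otimes u_g^{-1}$'', where the $u_g$ are almost orthonormal. We then renorm so that only short words in the $u_g$ matter. These approximate diagonals keep small norm, while genuine ones are forced to be large, and a direct sum finishes the job. In the commutative case, Arens regularity comes from complex interpolation. The use of the Hilbert matrix at that point is borrowed from Pisier's work on super-reflexivity~\cite{Pis}; real interpolation was used in the theory of dual Banach algebras by Daws~\cite{Daws2}.

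The paper is arranged as follows. Section~\ref{s:prelim} fixes notation and proves three general lemmas, and Section~\ref{s:interp} contains the interpolation argument. The building blocks for Theorem~\ref{t:main} are constructed in Section~\ref{s:blocks}, and the theorem is proved in Section~\ref{s:nodense}. Theorems~\ref{t:normone} and~\ref{t:semigroup} are proved in Sections~\ref{s:cuntz} and~\ref{s:semigroup}. Section~\ref{s:closing} records what remains open.

\section{Preliminaries}\label{s:prelim}

\subsection{Terminology and background}

Scalars are complex, and identity elements of Banach algebras have norm~$1$. For standard facts on amenability and Arens products see~\cite{Dales}. In particular, $A$ is amenable if and only if it has a bounded approximate diagonal, and unitizations of amenable algebras are amenable. Also, $A$ is Arens regular if and only if $\WAP(A^*)=A^*$, if and only if for all $f\in A^*$ and all bounded sequences $(x_i),(y_j)$ the two iterated limits of $f(x_iy_j)$ agree whenever both exist. We call $A$ \emph{weakly amenable} if every bounded derivation $A\to A^*$ is inner. A dual Banach algebra is \emph{Connes-amenable} if every weak$^*$-continuous derivation into a normal dual bimodule is inner.

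Let $\Delta:A\ptp A\to A$ be the product map. We view $(A\ptp A)^*$ as the space of bounded bilinear forms, with the actions
\[ (a\cdot\beta)(x,y)=\beta(x,ya),\qquad (\beta\cdot a)(x,y)=\beta(ax,y). \]
Let $\cW(A)$ be the closed sub-bimodule of those $\beta$ for which $a\mapsto a\cdot\beta$ and $a\mapsto\beta\cdot a$ are weakly compact. It contains $\Delta^*(\WAP(A^*))$, so $\Delta$ induces a map $\Delta_{\WAP}:\cW(A)^*\to\F(A)$. A \emph{$\WAP$-virtual diagonal} \cite[Definition~6.4]{CSS} is an element $M\in\cW(A)^*$ such that $a\cdot M=M\cdot a$ and $\Delta_{\WAP}(M)\cdot a=\eta_A(a)$ for all $a\in A$.

For an odd prime $p$ and $t\in\mathbb F_p$ put $\chi_p(t)=\exp(2\pi it/p)$. We shall need the classical evaluation of Gauss sums: for $(a,b)\in\mathbb F_p^2\setminus\{0\}$,
\begin{equation}\label{eq:gauss}
\Big|\frac1p\sum_{t\in\mathbb F_p}\chi_p(at+bt^2)\Big|=
\begin{cases}0&\text{if $b=0$,}\\ p^{-1/2}&\text{if $b\neq0$.}\end{cases}
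\end{equation}

\subsection{Approximate diagonals, renormings and sums}

\begin{dfn}
A \emph{$\WAP$-approximate diagonal} for a unital Banach algebra $A$ is a sequence $(m_n)$ in $A\otimes A$, bounded in the projective norm, such that $\Delta(m_n)=1$ for all $n$ and
\[ \pair{a\cdot m_n-m_n\cdot a}{\beta}\to0\qquad(a\in A,\ \beta\in\cW(A)). \]
\end{dfn}

It is enough to check this on a dense set of elements $a$. The notion is unchanged on passing to an equivalent algebra norm.

\begin{lem}\label{l:corner}
Let $A$ be unital, let $(e_n)\subset A$ be the image of the unit vector basis under a bounded operator $c_0\to A$, and put $q_n=1-e_n$. If $(w_n)$ is bounded in $A\ptp A$ and $q_n\cdot w_n\cdot q_n=0$ for all large $n$, then $\pair{w_n}{\beta}\to0$ for every $\beta\in\cW(A)$.
\end{lem}

\begin{proof}
Weakly compact operators on $c_0$ are compact, by the Schur property of $\ell^1$. Hence $\norm{e_n\cdot\beta}\to0$ and $\norm{\beta\cdot e_n}\to0$. For large $n$ we have $w_n=e_n\cdot w_n+q_n\cdot w_n\cdot e_n$, and so
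\[ \pair{w_n}{\beta}=\pair{w_n}{\beta\cdot e_n}+\pair{q_n\cdot w_n}{e_n\cdot\beta}\to0.\qedhere \]
\end{proof}

Now let $D$ be a unital Banach algebra, and let $g\mapsto u_g$ be a unital homomorphism from a group $G$ into the closed unit ball of $D$. Let $\omega:G\to[1,\infty)$ be submultiplicative, with value $1$ at the identity. Write $\norm{\lambda}_\omega=\sum_g|\lambda(g)|\omega(g)$ and $u(\lambda)=\sum_g\lambda(g)u_g$. For $0<\eps\le1$ define
\begin{equation}\label{eq:renorm}
\norm{x}_\eps=\inf\big\{\norm{\lambda}_\omega+\eps^{-1}\norm{z}_D : x=u(\lambda)+z\big\}\qquad(x\in D).
\end{equation}

\begin{lem}\label{l:renorm}
This is an algebra norm, $\norm{x}_D\le\norm{x}_\eps\le\eps^{-1}\norm{x}_D$, and $\norm{u_g}_\eps\le\omega(g)$.
\end{lem}

\begin{proof}
The inequalities are immediate, since $\norm{u(\lambda)}_D\le\norm{\lambda}_\omega$. We have $(u(\lambda)+z)(u(\lambda')+z')=u(\lambda*\lambda')+z''$, where
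\[ \norm{z''}_D\le\norm{\lambda}_\omega\norm{z'}_D+\norm{z}_D\norm{\lambda'}_\omega+\norm{z}_D\norm{z'}_D . \]
Submultiplicativity follows, because $\norm{\lambda*\lambda'}_\omega\le\norm{\lambda}_\omega\norm{\lambda'}_\omega$ and $\eps^{-1}\le\eps^{-2}$.
\end{proof}

Given unital Banach algebras $E_1,E_2,\dots$, their \emph{unitized sum} is the algebra $A$ of all $(x_k)\in\prod_kE_k$ such that $\norm{x_k-c1}\to0$ for some scalar $c$, with the supremum norm. We write $\pi_k:A\to E_k$ and $\iota_k:E_k\to A$ for the coordinate maps.

\begin{lem}\label{l:sum}
Let $A$ be the unitized sum of $(E_k)$.
\begin{enumerate}
\item[\rm(i)] If every $E_k$ is Arens regular, then so is $A$.
\item[\rm(ii)] If every $E_k$ has a $\WAP$-approximate diagonal $(m^k_n)_n$ with $\limsup_n\norm{m^k_n}\le C$, then $A$ has a $\WAP$-virtual diagonal of norm at most $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The space $A^*$ is the closed span of the character $(x_k)\mapsto c$ and the functionals $f\circ\pi_k$ with $f\in E_k^*$. All of these lie in the closed subspace $\WAP(A^*)$.

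(ii) Put $r_N=1-\sum_{k\le N}\iota_k(1)$ and
\[ m_{N,n}=r_N\otimes r_N+\sum_{k\le N}(\iota_k\otimes\iota_k)(m^k_n). \]
Then $\Delta(m_{N,n})=1$. Suppose $C'>\max_{k\le N}\norm{m_n^k}$; note that $C'>1$. Each $m^k_n$ is the expectation of a finitely valued random tensor $x_k\otimes y_k$ with $\norm{x_k}\le1$ and $\norm{y_k}\le C'$. If $\sigma_0,\dots,\sigma_N$ are further independent random signs, then $m_{N,n}$ is the expectation of
\[ \Big(\sigma_0r_N+\sum_{k\le N}\sigma_k\iota_k(x_k)\Big)\otimes\Big(\sigma_0r_N+\sum_{k\le N}\sigma_k\iota_k(y_k)\Big). \]
So $\norm{m_{N,n}}\le C'$, and hence $\limsup_n\norm{m_{N,n}}\le C$.

If $\beta\in\cW(A)$ then $\beta\circ(\iota_k\times\iota_k)\in\cW(E_k)$. Therefore, for $a=(a_k)\in A$ with limit $c$,
\[ \limsup_n|\pair{a\cdot m_{N,n}-m_{N,n}\cdot a}{\beta}|\le2\norm{\beta}\sup_{k>N}\norm{a_k-c1}. \]
The right side tends to $0$ as $N\to\infty$. Taking weak$^*$ cluster points in $\cW(A)^*$, first in $n$ and then in $N$, gives the required element.
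\end{proof}

\section{Arens regularity by complex interpolation}\label{s:interp}

We write $[X_0,X_1]_{1/2}$ for Calder\'on's complex interpolation space, and use the following facts from \cite[Theorems 4.1.2, 4.2.2, 4.4.1 and 5.1.1]{BL}. The intersection $X_0\cap X_1$ is dense in $[X_0,X_1]_{1/2}$. A linear or bilinear map with norms $M_0$ and $M_1$ at the two endpoints has norm at most $(M_0M_1)^{1/2}$ between the interpolation spaces. Finally, $[\ell^\infty,\ell^1]_{1/2}=\ell^2$ isometrically.

\begin{prop}\label{p:arens}
Let $X$ be a compact Hausdorff space, and let $B\subseteq C(X)$ be a subalgebra which is a Banach algebra in a norm $\norm{\cdot}_B\ge\norm{\cdot}_\infty$. Then $D=[C(X),B]_{1/2}$ is an Arens regular Banach algebra under pointwise multiplication. The inclusions $B\subseteq D\subseteq C(X)$ are contractive, and $B$ is dense in $D$.
\end{prop}

\begin{proof}
Everything except Arens regularity follows directly from the facts above. Consider the bilinear map on pairs of $n$-tuples given by
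\[ H_n(x,y)=\sum_{\substack{i,j\le n\\ i\ne j}}\frac{x_iy_j}{j-i},\qquad\text{and put}\quad s_n=\sum_{i<j\le n}\frac1{j-i}. \]
Note that $s_n/n\to\infty$. Give $n$-tuples the maximum norm. On $C(X)$ we have $\norm{H_n}\le\pi n$, by Hilbert's inequality at each point of $X$. On $B$ we have $\norm{H_n}\le2s_n$, by the triangle inequality. By the definition of the complex method, the norm of an $n$-tuple $x$ in $[\ell^\infty_n(C(X)),\ell^\infty_n(B)]_{1/2}$ is at most $\max_i\norm{x_i}_D$. So for $x_i,y_j$ in the unit ball of $D$,
\begin{equation}\label{eq:hilbert}
\norm{H_n(x,y)}_D\le(2\pi ns_n)^{1/2}=o(s_n).
\end{equation}

Suppose $D$ is not Arens regular. Then there are $f\in D^*$ and sequences $(x_i),(y_j)$ in the unit ball such that $f(x_iy_j)$ has distinct iterated limits $a$ and $b$. After passing to subsequences, $f(x_iy_j)$ is within $|a-b|/4$ of $a$ whenever $i<j$, and within $|a-b|/4$ of $b$ whenever $i>j$. Then
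\[ |f(H_n(x,y))|=\Big|\sum_{i<j\le n}\frac{f(x_iy_j)-f(x_jy_i)}{j-i}\Big|\ge\frac{|a-b|}2\,s_n , \]
which contradicts \eqref{eq:hilbert}.
\end{proof}

\section{A family of function algebras, and their $\WAP$-approximate diagonals}\label{s:blocks}

Throughout this section we fix $r>1$, a number $0<\eps\le1$, and an integer $L\ge1$ with $r^{-2L}\le\eps$.

\subsection{The underlying space}

Choose odd primes $p_1<p_2<\cdots$ inductively so that
\begin{equation}\label{eq:primes}
N_n\,p_n^{-1/2}\le2^{-n}\eps,\qquad\text{where } N_n=\prod_{k<n}p_k^2 .
\end{equation}
Let $G_n$ be the additive group $\mathbb F_{p_n}^2$, and put $G=\bigoplus_nG_n$ and $\Omega=\prod_nG_n$. For $g\in G$ let $\supp g=\{n:g_n\ne0\}$, and let $|g|$ be its cardinality.

Let $Y$ be the family of subsets of $\N$ with at most $L$ elements. This is a countable closed subset of $\{0,1\}^{\N}$. Put $X=Y\times\Omega$, and regard $C(Y)$ as a subalgebra of $C(X)$. For $I\in Y$ let $\mu_I$ be the Haar probability measure on the fibre $\{I\}\times\Omega$, and let $\mu=\sum_I\mu_I$, a $\sigma$-finite measure on $X$.

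The \emph{past at time $n$} of a point $\xi=(I,(s_k,t_k)_{k\ge1})\in X$ is the pair
\[ \big(I\cap\{1,\dots,n-1\},\ (s_k,t_k)_{k<n}\big). \]
It takes at most $2^{n-1}N_n$ values, and $2^{n-1}N_n\le p_n$ by \eqref{eq:primes}. So there is a function $h_n:X\to\mathbb F_{p_n}$ such that $h_n(\xi)=h_n(\xi')$ if and only if $\xi$ and $\xi'$ have the same past at time $n$. Define $\phi_n:X\to G_n$ by
\[ \phi_n(\xi)=\begin{cases}(s_n,t_n)&\text{if $n\in I$,}\\ \big(s_n,\ s_n^2+h_n(\xi)\big)&\text{if $n\notin I$.}\end{cases} \]
Thus $\phi_n$ encodes the whole past, except on the set where $n\in I$. Using the dot product on $G_n$, put
\[ u_g(\xi)=\prod_n\chi_{p_n}\big(g_n\cdot\phi_n(\xi)\big)\qquad(g\in G). \]
These are locally constant unimodular functions, with $u_0=1$ and $u_gu_h=u_{g+h}$.

\begin{lem}\label{l:decay}
Let $g\ne0$ and $n=\max\supp g$. Let $f$ be a function of the past at time $n$, with $|f|\le1$. Then $\int fu_g\,d\mu_I$ is zero if $n\in I$, and has modulus at most $p_n^{-1/2}$ if $n\notin I$. Consequently $u_g\to0$ weak$^*$ in $L^\infty(\mu)$ as $g$ leaves the finite subsets of $G$.
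\end{lem}

\begin{proof}
The factors of $u_g$ with index less than $n$ depend only on the past at time $n$. Integrate first over $(s_n,t_n)$. If $n\in I$ we are averaging a non-trivial character of $G_n$. If $n\notin I$, apply \eqref{eq:gauss}.

For the last assertion, note that only finitely many $g$ have $\max\supp g\le n$. Also, the functions which live on one fibre and depend there on finitely many coordinates span a dense subspace of $L^1(\mu)$.
\end{proof}

For $x\in L^\infty(\mu)$ and $g\in G$ define
\[ \tau_g(x)=\int x\,\overline{u_g}\,d\mu_{\supp g}\quad\text{if $|g|\le L$},\qquad \tau_g(x)=0\quad\text{if $|g|>L$}. \]
Each $\tau_g$ is weak$^*$-continuous and has norm at most~$1$.

\begin{lem}\label{l:biorth}
Let $h\in G$. Then $\sum_{g\ne h}|\tau_g(u_h)|\le\eps$. If $|h|\le L$ then $\tau_h(u_h)=1$.
\end{lem}

\begin{proof}
For $|g|\le L$ we have $\tau_g(u_h)=\int u_{h-g}\,d\mu_{\supp g}$, which gives the second claim. Suppose $g\ne h$, and let $n$ be the last index at which $g$ and $h$ differ. By Lemma~\ref{l:decay} the integral vanishes unless $g_n=0$, and then it has modulus at most $p_n^{-1/2}$. For a given $n$, such a $g$ is determined by its first $n-1$ coordinates. So the sum is at most $\sum_nN_np_n^{-1/2}\le\eps$.
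\end{proof}

\subsection{The algebras}

Let $B$ consist of all functions $\sum_gf_gu_g$ with $f_g\in C(Y)$ and $\sum_g\norm{f_g}_\infty<\infty$, normed by the infimum of this sum over all representations. It is a quotient of the convolution algebra $\ell^1(G,C(Y))$, and so is a separable unital Banach algebra with $\norm{\cdot}_B\ge\norm{\cdot}_\infty$. Put
\[ D=[C(X),B]_{1/2}. \]
By Proposition~\ref{p:arens}, $D$ is separable, unital and Arens regular. We have $\norm{u_g}_D=1$, and the inclusion $C(Y)\to D$ is contractive. The locally constant functions belonging to $B$ are dense in $B$, and hence in $D$.

\begin{lem}\label{l:bessel}
$\sum_g|\tau_g(x)|^2\le2\norm{x}_D^2$ for all $x\in D$.
\end{lem}

\begin{proof}
The map $x\mapsto(\tau_g(x))_g$ is contractive from $C(X)$ to $\ell^\infty(G)$. For $f\in C(Y)$ and $|g|\le L$ we have $\tau_g(fu_h)=f(\supp g)\,\tau_g(u_h)$. So by Lemma~\ref{l:biorth} the same map has norm at most $1+\eps\le2$ from $B$ to $\ell^1(G)$. Now interpolate.
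\end{proof}

\begin{dfn}
Let $E=E(r,\eps)$ be the algebra $D$ with the equivalent norm \eqref{eq:renorm}, formed with the weight $\omega(g)=r^{|g|}$.
\end{dfn}

\begin{prop}\label{p:wapdiag}
The tensors $m_n=|G_n|^{-1}\sum_{g\in G_n}u_g\otimes u_{-g}$ form a $\WAP$-approximate diagonal for $E$, and $\norm{m_n}\le r^2$.
\end{prop}

\begin{proof}
Clearly $\Delta(m_n)=1$, and the norm bound follows from Lemma~\ref{l:renorm}. Let $e_n\in C(Y)$ be the indicator of $\{I:n\in I\}$, and let $q_n=1-e_n$. Since $\sum_ne_n\le L$ pointwise, $(e_n)$ is the image of the unit vector basis under a bounded operator $c_0\to C(Y)\to E$.

We may identify algebraic tensors with functions on $X\times X$. Then $m_n$ is the indicator of $\{(\xi,\xi'):\phi_n(\xi)=\phi_n(\xi')\}$. Let $a\in E$ be locally constant, so that $a$ depends only on the past at time $n$ once $n$ is large. The tensor $q_n\cdot(a\cdot m_n-m_n\cdot a)\cdot q_n$ is the function
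\[ q_n(\xi)\,q_n(\xi')\,\big(a(\xi)-a(\xi')\big)\,m_n(\xi,\xi'). \]
If $q_n(\xi)=q_n(\xi')=m_n(\xi,\xi')=1$, then $h_n(\xi)=h_n(\xi')$, and so $a(\xi)=a(\xi')$. The tensor therefore vanishes for large $n$, and Lemma~\ref{l:corner} completes the proof.
\end{proof}

\section{Amenable subalgebras of the bidual}\label{s:nodense}

We keep the notation of Section~\ref{s:blocks}. The following estimate is the heart of the paper.

\begin{prop}\label{p:lower}
Let $\fA$ be a unital Banach algebra, and let $\theta:\fA\to E^{**}$ be a bounded unital homomorphism with weak$^*$-dense range. Let $(d_\alpha)$ be a net in $\fA\otimes\fA$ such that $\Delta(d_\alpha)=1$ and $\norm{b\cdot d_\alpha-d_\alpha\cdot b}\to0$ for all $b\in\fA$. If $\norm{(\theta\otimes\theta)(d_\alpha)}<K$ for all $\alpha$, then $40K^2\eps\ge1$.
\end{prop}

Note that necessarily $K>1$. The idea is that the bound $K$ confines $d_\alpha$ to short words in the $u_g$, while density forces these words to escape to infinity. So the product of an early term and a much later term must involve indices from a range which the later term avoids. Yet for an approximate diagonal, this product is close to the later term.

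\subsection{Passing to $L^\infty(\mu)$}

Let $Z$ be the weak$^*$ closure in $L^\infty(\mu)$ of the unit ball of $D$. It is absolutely convex and weak$^*$-compact, and it is closed under multiplication by separate weak$^*$-continuity. Its linear span is thus a commutative unital Banach algebra $\widetilde D$ with closed unit ball $Z$. As each $\tau_g$ is weak$^*$-continuous, Lemma~\ref{l:bessel} remains valid in $\widetilde D$.

Let $P$ be the commutative Banach algebra $\widetilde D\ptp\widetilde D$, and define a contractive homomorphism
\[ U:\ell^1(G\times G)\to P,\qquad U(\kappa)=\sum_{g,h}\kappa(g,h)\,u_g\otimes u_h . \]
Call $\gamma\in P^*$ \emph{elementary} if it is a finite sum of functionals $x\otimes y\mapsto\int xf\,d\mu\int yf'\,d\mu$ with $f,f'\in L^1(\mu)$. For a finite set $\Phi\subset\{g:|g|\le L\}$, define the elementary functional
\[ \gamma_\Phi(x\otimes y)=\sum_{g\in\Phi}\tau_g(x)\,\tau_{-g}(y). \]
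Lemma~\ref{l:bessel} and the Cauchy--Schwarz inequality give $\norm{\gamma_\Phi}\le2$. By Lemma~\ref{l:biorth}, $\gamma_\Phi(u_g\otimes u_h)$ is within $2\eps+\eps^2\le3\eps$ of $1$ if $g\in\Phi$ and $h=-g$, and within $3\eps$ of $0$ otherwise. Hence
\begin{equation}\label{eq:test}
\Big|\pair{U(\kappa)}{\gamma_\Phi}-\sum_{g\in\Phi}\kappa(g,-g)\Big|\le3\eps\norm{\kappa}_1\qquad(\kappa\in\ell^1(G\times G)).
\end{equation}

The inclusion $E\to L^\infty(\mu)$ extends to a weak$^*$-continuous map $\rho:E^{**}\to L^\infty(\mu)$, which is a homomorphism by separate weak$^*$-continuity.

\begin{lem}\label{l:ball}
If $x\in E^{**}$ and $\norm{x}\le1$, then $\rho(x)\in Z$. Moreover $\rho(x)=u(\lambda)+\eps z$ for some $\lambda$ with $\norm{\lambda}_\omega\le1$ and some $z\in Z$.
\end{lem}

\begin{proof}
Both statements hold on the open unit ball of $E$. By Goldstine's theorem it suffices to show that $\{u(\lambda):\norm{\lambda}_\omega\le1\}+\eps Z$ is weak$^*$-compact. By Lemma~\ref{l:decay}, the map $u:\ell^1(G)\to L^\infty(\mu)$ is the adjoint of a map $L^1(\mu)\to c_0(G)$. Since $\{\lambda:\norm{\lambda}_\omega\le1\}$ is weak$^*$-compact in $\ell^1(G)$, the claim follows.
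\end{proof}

\subsection{The proof of Proposition~\ref{p:lower}}

Put $w_\alpha=(\rho\theta\otimes\rho\theta)(d_\alpha)\in\widetilde D\otimes\widetilde D$. Unlabelled norms of tensors are taken in $P$.

\paragraph{\it Step 1: consequences of the hypotheses.}
Write $(\theta\otimes\theta)(d_\alpha)$ as a finite combination of elementary tensors of unit vectors, with positive coefficients of sum at most $K$, and apply Lemma~\ref{l:ball} to each factor. This gives $\lambda_\alpha\in\ell^1(G\times G)$ with
\begin{equation}\label{eq:approx}
\norm{w_\alpha}\le K,\qquad \norm{w_\alpha-U(\lambda_\alpha)}\le2K\eps,\qquad \sum_{g,h}|\lambda_\alpha(g,h)|\,r^{|g|+|h|}\le K .
\end{equation}
The functional $\tau_0\circ\Delta$ on $P$ is contractive and takes the value $1$ at $w_\alpha$. By Lemma~\ref{l:biorth}, $\tau_0(u_{g+h})$ equals $1$ if $g+h=0$ and has modulus at most $\eps$ otherwise. Therefore
\begin{equation}\label{eq:mass}
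\Big|1-\sum_g\lambda_\alpha(g,-g)\Big|\le3K\eps .
\end{equation}

For $y\in\rho\theta(\fA)$ we have $\norm{(y\otimes1-1\otimes y)w_\alpha}\to0$. If $w_\alpha=\sum_ix_i\otimes y_i$ with $x_i,y_i\in\rho\theta(\fA)$, then $\sum_ix_iy_i=1$, and so $w_\alpha-1\otimes1=\sum_i(x_i\otimes1)(1\otimes y_i-y_i\otimes1)$. It follows that
\begin{equation}\label{eq:absorb}
\lim_{\alpha'}\norm{w_\alpha w_{\alpha'}-w_{\alpha'}}=0\qquad\text{for each $\alpha$.}
\end{equation}

Next, $w_\alpha\to0$ weak$^*$ in $L^\infty(\mu\times\mu)$. Indeed, the net is bounded there, and any cluster point $M$ satisfies $(y\otimes1-1\otimes y)M=0$ for $y\in\rho\theta(\fA)$. This condition on $y$ is weak$^*$-closed, so by the density hypothesis it holds for $y=u_g$. Thus $M=(u_g\otimes u_{-g})M$ for all $g$. Letting $g\to\infty$ and using Lemma~\ref{l:decay}, we get $M=0$.

\paragraph{\it Step 2: passing to a subnet.}
We may assume that $\lambda_\alpha$ converges pointwise to some $\lambda\in\ell^1(G\times G)$, and that the limits
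\[ b_n=\lim_\alpha\sum\big\{|\lambda_\alpha(g,h)| : n\in\supp g\cup\supp h\big\} \]
exist for all $n$. By \eqref{eq:approx},
\[ \sum_nb_n\le K\sup_{j\ge0}jr^{-j}<\infty . \]
If $\gamma$ is elementary, then $(g,h)\mapsto\gamma(u_g\otimes u_h)$ lies in $c_0(G\times G)$ by Lemma~\ref{l:decay}. Hence $\pair{U(\lambda_\alpha)}{\gamma}\to\pair{U(\lambda)}{\gamma}$. Also $\pair{w_\alpha}{\gamma}\to0$ by Step~1. So \eqref{eq:approx} yields
\begin{equation}\label{eq:finitepart}
|\pair{U(\lambda)}{\gamma}|\le2K\eps\norm{\gamma}\qquad\text{for every elementary $\gamma$.}
\end{equation}

\paragraph{\it Step 3: an early term and a late term.}
Let $Q_k$ be the finite subgroup $(G_1\oplus\dots\oplus G_k)^2$ of $G\times G$. Choose $k$ so large that $\sum_{n>k}b_n<\eps$ and $\norm{\lambda\one_{Q_k^c}}_1<\eps$. Then choose $\alpha$ with $\norm{(\lambda_\alpha-\lambda)\one_{Q_k}}_1<\eps$, and then $l>k$ with $\norm{\lambda_\alpha\one_{Q_l^c}}_1<\eps$. Put $\kappa=\lambda_\alpha\one_{Q_l\setminus Q_k}$. Then $\norm{\lambda_\alpha-\lambda-\kappa}_1\le3\eps$, so
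\begin{equation}\label{eq:early}
\norm{w_\alpha-U(\lambda)-U(\kappa)}\le5K\eps .
\end{equation}
Consider the subgroup $H=\{g\in G: g_n=0\text{ for }k<n\le l\}$. Observe that $\kappa$ vanishes on $H\times H$.

By the choice of $k$ and by \eqref{eq:absorb}, there is an index $\alpha'$ such that $w=w_{\alpha'}$ and $\kappa'=\lambda_{\alpha'}\one_{H\times H}$ satisfy
\begin{equation}\label{eq:late}
\norm{\lambda_{\alpha'}-\kappa'}_1<\eps,\qquad\norm{w_\alpha w-w}<\eps,\qquad\norm{w-U(\kappa')}\le3K\eps .
\end{equation}
(The third inequality follows from the first and \eqref{eq:approx}.) By \eqref{eq:approx} we also have
\[ \sum_{|g|>L}|\kappa'(g,-g)|\le Kr^{-2L}\le K\eps . \]
So there is a finite set $\Phi\subset\{g\in H:|g|\le L\}$ with $\sum_{g\notin\Phi}|\kappa'(g,-g)|\le2K\eps$.

\paragraph{\it Step 4: two estimates of $\pair{w}{\gamma_\Phi}$.}
By \eqref{eq:mass}, \eqref{eq:late} and the choice of $\Phi$, the sum $\sum_{g\in\Phi}\kappa'(g,-g)$ is within $6K\eps$ of~$1$. By \eqref{eq:test} and \eqref{eq:late}, the same sum is within $3K\eps+6K\eps$ of $\pair{w}{\gamma_\Phi}$. Thus
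\begin{equation}\label{eq:nearone}
|1-\pair{w}{\gamma_\Phi}|\le15K\eps .
\end{equation}
On the other hand,
\[ w=(w-w_\alpha w)+\big(w_\alpha-U(\lambda)-U(\kappa)\big)w+U(\kappa)\big(w-U(\kappa')\big)+U(\lambda)w+U(\kappa*\kappa'). \]
We pair each term with $\gamma_\Phi$.
\begin{itemize}
\item By \eqref{eq:early} and \eqref{eq:late}, the first three terms contribute at most $2\eps$, $10K^2\eps$ and $6K^2\eps$.
\item Since $w$ is an algebraic tensor, $v\mapsto\pair{vw}{\gamma_\Phi}$ is elementary, of norm at most $2K$. By \eqref{eq:finitepart}, the fourth term contributes at most $4K^2\eps$.
\item The function $\kappa'$ is supported on the subgroup $H\times H$, on which $\kappa$ vanishes. So $\kappa*\kappa'$ vanishes on $H\times H$. As $\Phi\subset H$, \eqref{eq:test} shows that the last term contributes at most $3K^2\eps$.
\end{itemize}
Hence $|\pair{w}{\gamma_\Phi}|\le25K^2\eps$. Together with \eqref{eq:nearone}, this gives $1\le40K^2\eps$. \hfill$\Box$

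\subsection{The proof of Theorem~\ref{t:main}}

Take $r=\sqrt C$, and let $A$ be the unitized sum of the algebras $E_k=E(r,2^{-k})$. It is separable, unital and commutative. It is semisimple because point evaluations separate its elements. By Lemma~\ref{l:sum} and Proposition~\ref{p:wapdiag}, it is Arens regular and has a $\WAP$-virtual diagonal of norm at most $C$. By Theorem~\ref{t:CSS}(i), $A^{**}=\F(A)$ is Connes-amenable.

Suppose that $\fA$ is amenable and that $\theta:\fA\to A^{**}$ is a bounded homomorphism with weak$^*$-dense range. After adjoining an identity, we may assume that $\fA$ and $\theta$ are unital. Take a bounded approximate diagonal $(d_\alpha)$ consisting of algebraic tensors. Adding $(1-\Delta(d_\alpha))\otimes1$, which tends to $0$, we arrange that $\Delta(d_\alpha)=1$. Fix $K>\norm{\theta}^2\sup_\alpha\norm{d_\alpha}$.

Each $\pi_k^{**}:A^{**}\to E_k^{**}$ is a contractive, weak$^*$-continuous, surjective homomorphism. Applying Proposition~\ref{p:lower} to $\pi_k^{**}\theta$ gives $40K^2\ge2^k$ for every $k$, which is absurd. \hfill$\Box$

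\section{A $\WAP$-virtual diagonal of norm one}\label{s:cuntz}

We now start from the Cuntz algebra $\cO=\cO_2$, generated by isometries $s_1,s_2$ with $s_1s_1^*+s_2s_2^*=1$. It is separable and nuclear, and any two non-zero projections in it are Murray--von Neumann equivalent \cite{Cu1,Cu2}. In particular, under any non-zero projection there are infinitely many isometries with mutually orthogonal ranges. Like every $\mathrm C^*$-algebra, $\cO$ is Arens regular.

By Haagerup's theorem \cite[Theorem~3.1]{Haa}, a nuclear $\mathrm C^*$-algebra has a virtual diagonal in the weak$^*$-closed convex hull of $\{a^*\otimes a:\norm{a}\le1\}$. By Mazur's theorem and separability, there is a sequence of finite sums $d_n=\sum_ja_{n,j}^*\otimes a_{n,j}$ with $0\le\Delta(d_n)\le1$, $\Delta(d_n)\to1$, and
\begin{equation}\label{eq:haag}
\norm{a\cdot d_n-d_n\cdot a}\to0\qquad(a\in\cO).
\end{equation}
Adding $b_n\otimes b_n$, where $b_n=(1-\Delta(d_n))^{1/2}$, we may assume that $\Delta(d_n)=1$.

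The next lemma rebuilds such a tensor from almost orthogonal isometries. The quadratic phases in its proof are those of the standard mutually unbiased bases~\cite{WF}.

\begin{lem}\label{l:frame}
Let $d=\sum_{j=1}^Ja_j^*\otimes a_j\in\cO\otimes\cO$ with $\sum_ja_j^*a_j=1$. Let $e\in\cO$ be a non-zero projection, and let $\delta>0$. There is a finite family of isometries $(y_i)_{i\in\Lambda}$ such that:
\begin{enumerate}
\item[\rm(i)] each $y_iy_i^*$ is a proper subprojection of $e$;
\item[\rm(ii)] $\norm{y_i^*y_{i'}}\le\delta$ whenever $i\ne i'$;
\item[\rm(iii)] $d'=|\Lambda|^{-1}\sum_iy_i^*\otimes y_i$ satisfies $\norm{a\cdot d'-d'\cdot a}\le\norm{a\cdot d-d\cdot a}$ for all $a\in\cO$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma$ be the group of $J\times J$ signed permutation matrices. Take an odd prime $p\ge\max(|\Sigma|,\delta^{-2})$ and an injection $V\mapsto c_V$ of $\Sigma$ into $\mathbb F_p$. Take isometries $v_{l,t}$, for $1\le l\le J$ and $t\in\mathbb F_p$, whose range projections are mutually orthogonal and sum to a proper subprojection of $e$. For $i=(V,b)\in\Lambda:=\Sigma\times\mathbb F_p$ put
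\[ y_i=p^{-1/2}\sum_{l,j,t}V_{lj}\,\chi_p(c_Vt^2+bt)\,v_{l,t}\,a_j . \]
If $i'=(V',b')$, then
\[ y_i^*y_{i'}=\Big(\frac1p\sum_t\chi_p\big((c_{V'}-c_V)t^2+(b'-b)t\big)\Big)\sum_{j,j'}(V^*V')_{jj'}\,a_j^*a_{j'} . \]
The last sum has norm at most $1$, and equals $1$ if $V=V'$. So each $y_i$ is an isometry, (i) is clear, and (ii) follows from \eqref{eq:gauss}.

Averaging $y_i^*\otimes y_i$ first over $b$ and then over $V$ gives
\[ d'=\frac1{pJ}\sum_{l,t}\sum_ja_j^*v_{l,t}^*\otimes v_{l,t}a_j . \]
For an isometry $v$, the map $x\otimes y\mapsto xv^*\otimes vy$ is a contractive bimodule map on $\cO\ptp\cO$. This proves (iii).
\end{proof}

\begin{prop}\label{p:cuntz}
Let $0<\eps\le1$. There is an equivalent unital algebra norm $\norm{\cdot}_\eps$ on $\cO$ for which:
\begin{enumerate}
\item[\rm(i)] there is a $\WAP$-approximate diagonal $(m_n)$ with $\norm{m_n}\to1$;
\item[\rm(ii)] there is a state $\tau$ with $|\tau(xy-yx)|\le2\eps\norm{x}_\eps\norm{y}_\eps$ for all $x,y\in\cO$.
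\end{enumerate}
\end{prop}

\begin{proof}
Fix mutually orthogonal non-zero projections $e_0,e_1,\dots$ in $\cO$, and put $q_n=1-e_n$. For $n\ge1$ apply Lemma~\ref{l:frame} to $d_n$, $e_n$ and $\delta=\eps/n$. This gives isometries $(y_i)_{i\in\Lambda_n}$ and tensors $d_n'$; we take the sets $\Lambda_n$ to be disjoint. Put $f_i=y_iy_i^*$, and put $\ell(i)=1/n$ for $i\in\Lambda_n$. Then
\begin{equation}\label{eq:almostorth}
\norm{f_if_{i'}}\le\eps\,\ell(i)\qquad\text{for all distinct } i,i'\in\textstyle\bigcup_n\Lambda_n .
\end{equation}

For $i\in\Lambda_n$, choose a partial isometry $z_i$ with initial projection $e_n-f_i$ and final projection $y_ie_ny_i^*$; both projections are non-zero. Then $w_i=y_iq_n+z_i$ is a partial isometry from $1-f_i$ onto $f_i$. So $u_i=w_i+w_i^*$ is a self-adjoint unitary, and
\begin{equation}\label{eq:swap}
(1-f_i)u_i=u_if_i,\qquad u_iq_n=y_iq_n .
\end{equation}
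Let $m_n=|\Lambda_n|^{-1}\sum_{i\in\Lambda_n}u_i\otimes u_i$. Then $\Delta(m_n)=1$, and $q_n\cdot(m_n-d_n')\cdot q_n=0$ by \eqref{eq:swap}. By Lemma~\ref{l:corner}, $m_n-d_n'$ tends to zero pointwise on the bimodule $\cW(\cO)$. In view of \eqref{eq:haag} and Lemma~\ref{l:frame}(iii), $(m_n)$ is a $\WAP$-approximate diagonal.

Let $G$ be the free product of groups of order two, with generators indexed by $\bigcup_n\Lambda_n$. For a reduced word $g=i_1\cdots i_k$ put
\[ u_g=u_{i_1}\cdots u_{i_k},\qquad \ell(g)=\ell(i_1)+\dots+\ell(i_k),\qquad \omega(g)=\exp\ell(g), \]
and define $\norm{\cdot}_\eps$ by \eqref{eq:renorm}. In the new norm $1\le\norm{m_n}\le\exp(2/n)$, which proves~(i).

For (ii) we use an approximate form of the ping-pong argument. Represent $\cO$ faithfully on a Hilbert space, take a unit vector $\zeta$ in the range of $e_0$, and let $\tau$ be its vector state. Thus $f_i\zeta=0$ for every $i$. We claim that
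\[ \norm{(1-f_{i_1})u_g\zeta}\le\eps\,\ell(g)\qquad\text{for each non-empty reduced word } g=i_1\cdots i_k . \]
For $k=1$ the left side is zero, by \eqref{eq:swap}. For $k>1$, write $g=i_1g'$. By \eqref{eq:swap}, \eqref{eq:almostorth} and induction,
\[ \norm{(1-f_{i_1})u_g\zeta}=\norm{f_{i_1}u_{g'}\zeta}\le\norm{f_{i_1}f_{i_2}}+\norm{(1-f_{i_2})u_{g'}\zeta}\le\eps\,\ell(g). \]
This proves the claim, and it follows that $|\tau(u_g)|\le\eps\,\ell(g)$ for $g\ne1$. Since $gh=1$ if and only if $hg=1$, we obtain
\[ |\tau(u_gu_h-u_hu_g)|\le2\eps\big(\ell(g)+\ell(h)\big)\le2\eps\,\omega(g)\omega(h)\qquad(g,h\in G). \]
Finally, let $x=u(\lambda)+z$ and $y=u(\lambda')+z'$. Use this estimate for the commutator of $u(\lambda)$ and $u(\lambda')$, and the trivial $\mathrm C^*$-norm estimate for the other three commutators. This gives
\[ |\tau(xy-yx)|\le2\eps\big(\norm{\lambda}_\omega+\eps^{-1}\norm{z}\big)\big(\norm{\lambda'}_\omega+\eps^{-1}\norm{z'}\big), \]
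and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:normone}]
Let $E_k$ be $\cO$ with the norm given by Proposition~\ref{p:cuntz} for $\eps=2^{-k}$, and let $\tau^{(k)}$ be the corresponding state. The unitized sum $A$ is separable. By Lemma~\ref{l:sum} it is Arens regular and has a $\WAP$-virtual diagonal $M$ with $\norm{M}\le1$. Equality holds because $\Delta_{\WAP}(M)=1$.

The formula
\[ \pair{\partial x}{y}=\sum_{k}\tau^{(k)}(x_ky_k-y_kx_k)\qquad(x,y\in A) \]
is a norm-convergent series of inner derivations, and so defines a bounded derivation $\partial:A\to A^*$. Suppose it is inner, say $\pair{\partial x}{y}=f(xy-yx)$ with $f\in A^*$. Then $t=f\circ\iota_k-\tau^{(k)}$ is a trace on $\cO$, and so
\[ t(1)=t(s_1s_1^*)+t(s_2s_2^*)=2t(1). \]
Hence $t(1)=0$, that is, $f(\iota_k(1))=1$ for every $k$. But then $f$ takes the value $N$ at the unit vector $\iota_1(1)+\dots+\iota_N(1)$, for every $N$. This is impossible.
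\end{proof}

\section{An inverse semigroup algebra}\label{s:semigroup}

\begin{notn}
Let $\overline S$ be the monoid of all partial bijections of $\N$, viewed through their graphs as a closed subset of $\{0,1\}^{\N\times\N}$. Let $S$ consist of those with finite domain, including the empty map, and let $\Gamma$ be the group of finitely supported permutations of $\N$. Write $e_n\in S$ for the identity map of $\{1,\dots,n\}$.
\end{notn}

The compact monoid $\overline S$ is familiar as a compactification of the infinite symmetric group; see for instance~\cite{GM}. Its multiplication is separately continuous: if one factor is fixed, each coordinate of the product depends on at most one coordinate of the other factor. Both $S$ and $\Gamma$ are dense in $\overline S$, because for each $s\in\overline S$ and each $n$ there is a permutation $\sigma\in\Gamma$ with $e_n\sigma e_n=e_nse_n$. Our observation is that $\overline S$ also determines the enveloping dual Banach algebra of $\ell^1(S)$.

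\begin{proof}[Proof of Theorem~\ref{t:semigroup}]
Clearly $(\delta_{e_n})$ is a contractive approximate identity for $A=\ell^1(S)$. We show that $\WAP(A^*)$ consists exactly of the restrictions to $S$ of functions in $C(\overline S)$.

Let $f\in C(\overline S)$. Its left translates and its right translates form bounded, pointwise compact subsets of $C(\overline S)$. These sets are weakly compact by Grothendieck's theorem, and so are their closed absolutely convex hulls. Thus $f|_S\in\WAP(A^*)$.

Conversely, let $f\in\WAP(A^*)$. Since $A$ has a bounded approximate identity, each element of $\WAP(A^*)$ has the form $a\cdot f'\cdot b$ with $a,b\in A$ and $f'\in A^*$ \cite[Lemma~7.9]{CSS}. Therefore $f(e_nse_n)\to f(s)$ uniformly for $s\in S$. Each function $s\mapsto f(e_nse_n)$ is defined and locally constant on $\overline S$, so $f$ extends continuously to $\overline S$.

It follows that $\F(A)=C(\overline S)^*$, and that $\eta_A$ is the isometric inclusion of $\ell^1(S)$ as a space of atomic measures. The map $s\mapsto\delta_s$ from $\overline S$ to $\F(A)$ is weak$^*$-continuous and is multiplicative on $S$. By separate continuity of both products, it is multiplicative on $\overline S$. So it induces a contractive homomorphism $\ell^1(\Gamma)\to\F(A)$, whose range is weak$^*$-dense because $\Gamma$ is dense in $\overline S$.

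The group $\Gamma$ is locally finite, so $\ell^1(\Gamma)$ is amenable. A dual Banach algebra containing a weak$^*$-dense homomorphic image of an amenable algebra is Connes-amenable \cite[Proposition~4.2]{Run1}. By Theorem~\ref{t:CSS}(i), $A$ has a $\WAP$-virtual diagonal.

Finally, a semigroup whose $\ell^1$-algebra is amenable has only finitely many idempotents~\cite{DP}, whereas $S$ contains all the $e_n$.
\end{proof}

\section{Closing remarks and open questions}\label{s:closing}

The algebra in Theorem~\ref{t:main} cannot be replaced by a commutative algebra of operators on Hilbert space. If $A$ is such an algebra and $A^{**}$ is Connes-amenable, then every bounded Hilbert space representation of $A$ extends normally to $A^{**}$. The usual derivation argument shows that its invariant subspaces have invariant complements. By the theorem of Marcoux and Popov~\cite{MP}, $A$ is then similar to a commutative $\mathrm C^*$-algebra, and so is amenable. We do not know the answer to Runde's problem for non-commutative, non-self-adjoint operator algebras. The norms in Section~\ref{s:cuntz} are equivalent to $\mathrm C^*$-norms on each summand, but the constants of equivalence are unbounded.

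We have not combined Theorems~\ref{t:main} and~\ref{t:normone} in one example. Can a \emph{commutative} Arens regular algebra with Connes-amenable bidual fail to be weakly amenable? Must it be amenable if it has a $\WAP$-virtual diagonal of norm exactly~$1$? The condition $r>1$ was essential in Step~2 of the proof of Proposition~\ref{p:lower}.

Finally, our examples leave open the variant of Runde's problem in which $A^{**}$ is assumed to be strongly Connes-amenable, that is, to have a normal virtual diagonal. This amounts to asking whether the weak compactness hypothesis in \cite[Theorem~4.8]{Run1} can be reduced to Arens regularity.

\end{document}
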